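\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\F}{\mathbb{F}}\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\rs}{\mathrm{rs}}\newcommand{\irr}{\mathrm{irr}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}\newcommand{\ft}{\mathfrak{t}}
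\newcommand{\fa}{\mathfrak{a}}\newcommand{\fc}{\mathfrak{c}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\sE}{\mathscr{E}}\newcommand{\sF}{\mathscr{F}}
\newcommand{\cN}{\mathcal{N}}

\title{A simpler proof that the 3-Selmer group of an odd genus-2 Jacobian has average size 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Romano and Thorne showed that the Jacobians of genus-2 curves over $\Q$ with a marked Weierstrass point have 3-Selmer groups of average size 4. We give a simpler proof. Rational and integral orbits both come from one explicit trivector, whose invariants we find from a Lax equation. The case analysis in the cusp is replaced by one inequality, which holds because a regular semisimple element of $E_8$ commutes with no non-zero nilpotent element.
\end{abstract}

\tableofcontents

\section{Introduction}

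\subsection{Statement of results}

Let $\sE_{\min}$ be the set of polynomials
\[ f(x)=x^5+c_{12}x^3+c_{18}x^2+c_{24}x+c_{30}\in\Z[x] \]
with $\disc f\neq0$ for which there is no prime $p$ with $p^{i/3}\mid c_i$ for all $i$. Put $\Ht(f)=\max_i|c_i|^{120/i}$. Let $C_f$ be the smooth projective curve $y^2=f(x)$, with its Weierstrass point $\infty$, and let $J_f$ be its Jacobian. This paper gives a new proof of the main theorem of Romano and Thorne \cite{RT}.

\begin{theorem}[Theorem \ref{thm_main}]\label{thm_intro}
We have
\[ \lim_{a\to\infty}\frac{\sum_{f\in\sE_{\min},\,\Ht(f)<a}|\Sel_3(J_f)|}{|\{f\in\sE_{\min}\mid\Ht(f)<a\}|}=4. \]
The same holds in any non-empty subset of $\sE_{\min}$ defined by finitely many congruence conditions.
\end{theorem}

\subsection{Context and method of proof}

Like \cite{RT}, we follow the plan of Bhargava--Shankar \cite{BS} and Bhargava--Gross \cite{BG}, applied to the action of $G=\SL_9/\mu_3$ on $V=\wedge^3\Q^9$. One attaches rational orbits to Selmer elements, finds integral representatives, counts integral orbits, and sieves. The simplifications are as follows.

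\emph{Rational orbits.} In \cite{RT} these come from a construction of $E_8$ out of a Heisenberg group, and stabilizers are identified with $J_f[3]$ using the Springer resolution and rational elliptic surfaces. There are other routes, through abelian surfaces in $\mathbb P^8$, due to Rains--Sam \cite{RS} and Fisher--Radi\v{c}evi\'c \cite{FR}. We work directly with a trivector $\gamma$ that is affine-linear in the Mumford coordinates of a point of $J_f$. This trivector is not new: it is essentially the third normal form of \cite[Theorem 2.13]{FR}, in a different basis, and the relation of that form to the Kummer map is \cite[Theorem 11.2]{FR}. Our contribution is a short proof of its properties. We check that Mumford's flow on $J_f$ moves $\gamma$ inside its $G$-orbit. This determines the invariants of $\gamma$ and produces an unramified cover of $J_f$, which has to be multiplication by 3.

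\emph{Integral orbits.} The argument of \cite{RT}, developed further by Laga \cite{Lag}, uses N\'eron models, a deformation to square-free discriminant, and the extension of reductive groups over a regular surface. Given $\gamma$, we need only move a point by an element of $3J_f(\Q_p)$ until its Mumford coordinates are integral. At small primes, a compactness argument bounds denominators uniformly in $f$, so the countable partition of $\sE_{\min}$ in \cite{RT} is not needed. (A sharper minimisation theorem is proved in \cite{FR}.)

\emph{The cusp.} This is the main new point. In \cite{RT} the cusp is handled by a long case analysis with tables of auxiliary weights, and we know of no other treatment. Laga \cite[\S1.4]{Lag} has asked for a less computational approach to estimates of this kind. We show that, apart from strictness, the required inequality follows from the surjectivity of $\ad w$ between certain quotients of $\fg$ and $V$ (Lemma \ref{lem_weak}). The proof is a few lines long and applies to regular semisimple elements in any Vinberg representation. We then show that equality forces $w$ to be reducible.

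\emph{The sieve.} We use Bhargava's method \cite{Bha}, with the same modification of lattices as in \cite{RT}, written in coordinates. The analysis of orbits of square-free discriminant is replaced by a comparison of two volumes.

Two further ideas are borrowed. The use of transverse slices to produce Kummer classes goes back to Thorne \cite{Tho}, and the use of $-1$ to remove a 3-torsion ambiguity appears in \cite{RT} in the form of a $\Z/6\Z$-grading. However, we use no result of \cite{RT}, \cite{RS} or \cite{FR}. Apart from general theorems, which are recalled where they are needed, our only input is the classical invariant theory in Proposition \ref{prop_classical}.

\subsection{Organization of this paper}

Section \ref{sec_grading} collects the invariant theory. Sections \ref{sec_rational} and \ref{sec_integral} construct rational and integral orbits. Section \ref{sec_count} contains the cusp estimate, the count and the sieve, and \S\ref{sec_main} deduces Theorem \ref{thm_intro}.

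\subsection{Notation}

Gothic letters denote Lie algebras, and $Z_G(w)$ is the stabilizer of $w$. The standard basis of $\Z^9$ is $e_1,\dots,e_9$, and $[ij]=e_i\wedge e_j$, $[ijk]=e_i\wedge e_j\wedge e_k$. The matrix unit $E_{ij}$ sends $e_j$ to $e_i$. Endomorphisms act on exterior powers as derivations. A bar over a $p$-adic object denotes its reduction modulo $p$. For $t\in\R$ we put $t_+=\max(t,0)$.

\section{A stable grading of $E_8$}\label{sec_grading}

\subsection{Definition of the grading}

Let $H$ be the pinned split group of type $E_8$ over $\Q$, with maximal torus $T$. Let $\check\rho$ be the sum of the fundamental coweights, and $E$ the sum of the simple root vectors. The action of $\theta=\check\rho|_{\mu_3}$ gives a grading $\fh=\fh(0)\oplus\fh(1)\oplus\fh(2)$. Put $G=H^\theta$ and $V=\fh(1)$, so that $E\in V$. The Killing form identifies $\fh(2)$ with $V^*$. Let $\pi:V\to B=\Spec\Q[V]^G$ be the quotient map, and write $V_f=\pi^{-1}(f)$.

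The following facts are due to Vinberg \cite{Vin} and Vinberg--Elashvili \cite{VE}. See also \cite{RLYG} for this description of the grading, and \cite[\S2.1]{LR} for the last part (the graded Jacobson--Morozov theorem) over a general field.

\begin{proposition}\label{prop_classical}
\begin{enumerate}
\item We can identify $(G,V)$ with $(\SL_9/\mu_3,\wedge^3\Q^9)$ and $T$ with the diagonal torus. As roots of $H$, the weights of two monomials $[I]$, $[I']$ have inner product $|I\cap I'|-1$.
\item The ring $\Q[V]^G$ is polynomial, with generators of degrees $12,18,24,30$. Each geometric fibre of $\pi$ contains exactly one orbit of semisimple elements.
\item The subspace $\fc$ spanned by
\[ [123]+[456]+[789],\quad[147]+[258]+[369],\quad[159]+[267]+[348],\quad[168]+[249]+[357] \]
consists of commuting semisimple elements and meets every geometric fibre of $\pi$. Its general element is regular in $\fh$ and has finite stabilizer in $G$.
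\item The fibre $\pi^{-1}(0)$ is the set of nilpotent elements of $V$. It has finitely many geometric orbits, exactly one of which has dimension $80$.
\item If $k/\Q$ is a field and $w\in V(k)$ is nilpotent, then some cocharacter of $G_k$ acts on $w$ by $t\mapsto t^2$.
\end{enumerate}
\end{proposition}

We use the models $\SL_9/\mu_3$ and $\wedge^3\Z^9$ over $\Z$; thus $G(\Z)=\SL_9(\Z)$ and $G(\R)=\SL_9(\R)$. Let $\Delta(w)$ be the Pfaffian of $(\ad w)^3:\fg\to\fg$, which is skew for the Killing form. It is a non-zero invariant of degree 120. Let $V^\rs$ and $B^\rs$ be the loci where $\Delta\neq0$.

\begin{lemma}\label{lem_stab}
Let $w$ be a geometric point of $V^\rs$. Then $w$ is regular semisimple in $\fh$, and $V_{\pi(w)}$ is a single orbit. The group $Z_G(w)$ is isomorphic to $(\Z/3\Z)^4$ and lies in no proper parabolic subgroup of $G$. Any $g\in G$ with $gw=-w$ acts on it by inversion.
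\end{lemma}
\begin{proof}
The map $\ad w$ is invertible on the 240-dimensional space $\fg\oplus(\ad w)\fg\oplus(\ad w)^2\fg$. So $w$ is regular semisimple, and its centralizer $\fa$ meets $\fg$ trivially. This applies to the whole fibre, which is therefore one orbit. A generator $\vartheta$ of $\theta(\mu_3)$ satisfies $1+\vartheta+\vartheta^2=0$ on the root lattice $\Lambda$ of $\fa$. Hence $Z_G(w)=Z_H(w)^\theta$ has character group $\Lambda/(1-\vartheta)\Lambda\cong(\Z/3\Z)^4$.

Since $1-\vartheta$ multiplies squared lengths by 3, no root is trivial on $Z_G(w)$. So $Z_G(w)$ fixes no non-zero element of $\fg$. A finite subgroup of a proper parabolic does fix one, because it lies in a Levi factor. Finally, if $gw=-w$, then $g$ represents the element $-1$ of the Weyl group of $\fa$, since $w$ is regular.
\end{proof}

\subsection{Kostant sections}

\begin{lemma}\label{lem_graded}
In characteristic $0$, a dominant $\Gm$-equivariant morphism between affine spaces with the same positive weights is an isomorphism.
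\end{lemma}
\begin{proof}
Its Jacobian determinant is non-zero of weight 0, hence constant. By the graded Nakayama lemma, the map on coordinate rings is surjective.
\end{proof}

\begin{lemma}\label{lem_kostant}
The stabilizer of $E$ in $\fg$ is zero. If $U$ is any $\check\rho$-stable complement to $[\fg,E]$ in $V$, over any extension of $\Q$, then $\pi:E+U\to B$ is an isomorphism. The element $\iota=\check\rho(-1)$ acts on $E+U$ by $w\mapsto-w$.
\end{lemma}
\begin{proof}
The weights of $\check\rho$ on the centralizer of $E$ in $\fh$ are the exponents $1,7,11,13,17,19,23,29$, and its weights on $\fh/[\fh,E]$ are their negatives. No exponent is divisible by 3, which gives the first claim. The action $t\cdot w=t\check\rho(t)^{-1}w$ fixes $E$ and has weights $12,18,24,30$ on $U$. The map $G\times(E+U)\to V$ is \'etale at $(1,E)$, so $E+U\to B$ is dominant and Lemma \ref{lem_graded} applies. For the last claim take $t=-1$.
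\end{proof}

Fix such a $U$ over $\Q$, and let $\kappa:B\to E+U$ be the inverse of $\pi$.

Every component of $\pi^{-1}(0)$ has dimension at least 80. So by Proposition \ref{prop_classical}(4), the orbit $G\cdot E$ is dense in $\pi^{-1}(0)$. Since $\pi$ is smooth at $E$, this fibre is a geometrically integral complete intersection. Its coordinate ring is the associated graded ring of that of any other fibre. Therefore all fibres of $\pi$ are geometrically integral of dimension 80.

\subsection{Twisting and measures}

Let $\omega_G$ and $\omega_V$ generate the invariant top forms on $G$ and $V$ over $\Z$. Let $\omega_B=dc_{12}\wedge dc_{18}\wedge dc_{24}\wedge dc_{30}$, for homogeneous generators $c_i$ of $\Q[V]^G$ that will be fixed in Theorem \ref{thm_rational}. These forms define all our measures. Under $(g,f)\mapsto g\kappa(f)$, the form $\omega_V$ pulls back to $\nu\,\omega_G\wedge\omega_B$ for some $\nu\in\Q[B]$. Since $12+18+24+30=84=\dim V$, the function $\nu$ has weight 0. It is non-zero at $f=0$, so $\nu\in\Q^\times$.

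It follows that $G\times B^\rs\to V^\rs$ is a torsor under the finite \'etale group scheme $A=Z_G(\kappa)$ over $B^\rs$. Let $k/\Q$ be a field and $f\in B^\rs(k)$. For $w\in V_f(k)$, let $\cl(w)$ be the class of the torsor $\{g\mid g\kappa(f)=w\}$. As for any homogeneous space, this gives a bijection
\begin{equation}\label{eq_orbits}
\cl:G(k)\backslash V_f(k)\longrightarrow\ker\big(H^1(k,A_f)\to H^1(k,G)\big).
\end{equation}
The map $g\mapsto g\iota$ identifies the torsors of $w$ and $-w$ and inverts the action of $A_f$, by Lemma \ref{lem_stab}. Thus
\begin{equation}\label{eq_minus}
\cl(-w)=-\cl(w),
\end{equation}
and the same holds in families. We call $w\in V(\Q)$ \emph{irreducible} if $\Delta(w)\ne0$ and $\cl(w)\neq0$.

If $k=\Q_p$ and $V_f(k)$ is given the measure $|\omega_V/\omega_B|$, the definition of $\nu$ gives
\begin{equation}\label{eq_fibre}
\int_{V_f(k)}\varphi=\frac{|\nu|_p}{|A_f(k)|}\sum_{w\in G(k)\backslash V_f(k)}\int_{G(k)}\varphi(gw)\,dg.
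\end{equation}

\subsection{A cocharacter}

Let $\lambda$ be the cocharacter of $T$ with $\lambda(t^3)=\diag(t^{-1},\dots,t^{-1},t^2,t^2,t^2)$. It acts on $[I]$ with weight $|I\cap\{7,8,9\}|-1$. We denote its weight spaces by superscripts. Thus $V^2,V^1,V^0,V^{-1}$ have dimensions $1,18,45,20$, and $\fg^{\pm1}$ have dimension 18. Let $P^+$ and $P^-$ be the parabolic subgroups with Lie algebras $\fg^{\geq0}$ and $\fg^{\leq0}$. Call $w\in V$ \emph{$\lambda$-general} if $\xi\mapsto\xi w^0$ is injective on $\fg^1$ and on $\fg^{-1}$. Let $\fc'\subset V^0$ be the span of the last three basis vectors of $\fc$.

\begin{lemma}\label{lem_lambda}
There exist $\lambda$-general vectors, and $P^+\cdot(\fc'+\C[789])$ is dense in $V^{\geq0}_\C$.
\end{lemma}
\begin{proof}
Work over $\C$. Let $\fa$ be the Cartan subalgebra centralizing $\fc$, let $\Lambda$ be its root lattice, and let $z\in\fc'$ be general. As $\fa$ is the sum of $\fc$ and the conjugate eigenspace of $\theta$, restriction $\Lambda\otimes\R\to\fc^*$ is injective. So the roots vanishing at $z$ lie in a real plane, and there are at most six of them.

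On the other hand, the weights of $[123],[456],[789]$ generate a root system of type $A_2$ orthogonal to all weights occurring in $z$. The corresponding $\fsl_3$ commutes with $z$, so the centralizer of $z$ is $\fa+\fsl_3$. Its intersection with $\fg$ lies in $\ft$, so $z$ is $\lambda$-general. Since $z$ is semisimple, we also get
\[ V=[\fg,z]\oplus\fc'\oplus\langle[123],[456],[789]\rangle. \]
Taking non-negative weights shows that $P^+\times(\fc'+\C[789])\to V^{\geq0}$ is a submersion at $(1,z)$.
\end{proof}

\section{Constructing rational orbits}\label{sec_rational}

\subsection{Definition of the trivector}

Let $S\cong\mathbb A^6$ be the space of triples $s=(u,v,r)$ of polynomials
\[ u=x^2+u_1x+u_2,\qquad v=x^3-u_1x^2+v_2x+v_3,\qquad r=\tfrac12(r_1x+r_2), \]
and let $S_f\subset S$ be the locus where $uv+r^2=f$. We recall two classical facts.

First, if $\disc f\neq0$, then sending $s$ to the class of $\{u=0,\ y=r\}-2\infty$ identifies $S_f$ with $J_f-\Theta$, where $\Theta=\{[Q-\infty]\}\cong C_f$ \cite[Ch.~IIIa, \S\S1--2]{Mum}. Negation corresponds to $r\mapsto-r$.

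Second, by the Picard--Lefschetz formula, the local system $J[3]$ is ramified along $\disc f=0$, and its geometric monodromy group contains the transvections in a chain of four vanishing cycles forming a basis. A non-zero invariant subspace pairs non-trivially with one of these cycles, so it contains that cycle, and then all four. Thus \emph{$J[3]$ has irreducible geometric monodromy}.

Define $\gamma:S\to V$ by $\gamma=\Gamma+e_1\wedge\Omega$, where
\begin{align*}
\Gamma&=[239]+[268]+[348]+[367]+[457],\\
\Omega&=[59]+[69]+[78]+u_1([38]-[29])+r_1[37]+u_2[36]+v_2[27]+r_2[34]+v_3[24].
\end{align*}

\begin{theorem}\label{thm_rational}
There are homogeneous generators $c_{12},c_{18},c_{24},c_{30}$ of $\Q[V]^G$, identifying $B$ with the space of quintics $x^5+c_{12}x^3+c_{18}x^2+c_{24}x+c_{30}$, with the following properties.
\begin{enumerate}
\item We have $\pi(\gamma(u,v,r))=uv+r^2$.
\item The invariant $\Delta$ is a constant multiple of $\disc$. There is an isomorphism $J[3]\cong A$ over $B^\rs$ such that, for any field $k/\Q$, any $f\in B^\rs(k)$ and any $s\in S_f(k)$, the class $\cl(\gamma(s))$ is the image of $s$ under the Kummer map $J_f(k)\to H^1(k,J_f[3])$.
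\end{enumerate}
\end{theorem}

Call $w\in V_f(k)$ \emph{soluble} if $\cl(w)$ is in the image of the Kummer map.

\begin{corollary}\label{cor_selmer}
If $f\in B^\rs(\Q_p)$, the soluble orbits in $V_f(\Q_p)$ are in bijection with $J_f(\Q_p)/3J_f(\Q_p)$. If $f\in B^\rs(\Q)$, the irreducible orbits in $V_f(\Q)$ that are soluble over every $\Q_p$ are in bijection with $\Sel_3(J_f)-\{0\}$.
\end{corollary}
\begin{proof}
Each coset of $3J_f(\Q_p)$ is open, so it meets $S_f(\Q_p)$. This gives the first claim. As $H^1(\R,J_f[3])=0$, there is no condition at the real place. So the image of a Selmer class in $H^1(\Q,G)$ is locally trivial. Its image in $H^2(\Q,\mu_3)=\mathrm{Br}(\Q)[3]$ therefore vanishes, and it comes from $H^1(\Q,\SL_9)=1$. Now apply \eqref{eq_orbits}.
\end{proof}

The proof of the theorem rests on two calculations, Lemmas \ref{lem_lax} and \ref{lem_transverse}.

\subsection{A Lax equation}

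Let $D$ be Mumford's vector field on $S$ \cite[Ch.~IIIa, \S3]{Mum}, given by
\[ Du=2r,\qquad Dr=(x-2u_1)u-v,\qquad Dv=-2(x-2u_1)r. \]
It kills $uv+r^2$. If $x_1,x_2$ are the roots of $u$ and $y_i=r(x_i)$, then $Dx_i=-2y_i/u'(x_i)$. Hence $\sum Dx_i/y_i=0$ and $\sum x_iDx_i/y_i=-2$, so $D$ is a non-zero translation-invariant vector field on each $J_f$. We have
\begin{equation}\label{eq_DOmega}
\begin{split}
D\Omega={}&r_1([38]-[29])+2(u_2-v_2-2u_1^2)[37]+r_2[36]\\
&+(2u_1r_1-r_2)[27]-2(2u_1u_2+v_3)[34]+2u_1r_2[24].
\end{split}
\end{equation}

\begin{lemma}\label{lem_lax}
There is a morphism $\xi:S\to\fsl_9$ such that $3D\gamma=\xi\gamma$.
\end{lemma}
\begin{proof}
Let $\Gamma_i$ be the contraction of $\Gamma$ with $e_i^*$. Define an endomorphism $\sigma$ of $\langle e_2,\dots,e_9\rangle$ by the third column of the following table.
{\footnotesize
\[
\begin{array}{c|l|l|l}
i&\Gamma_i&\sigma e_i&\sigma e_i\wedge\Gamma_i\\ \hline
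2&[39]+[68]&e_4-4e_3&-[349]+[468]-4[368]\\
3&-[29]+[48]+[67]&e_6+2e_5+5u_1e_2&[269]-[468]+2[259]-2[458]+2[567]+5u_1([248]+[267])\\
4&-[38]+[57]&2e_6&2[368]-2[567]\\
5&-[47]&-3e_7+6u_1e_4-10u_1e_3&10u_1[347]\\
6&-[28]-[37]&2e_7+4u_1e_3-5u_1e_4-3r_1e_2&2[278]+4u_1[238]-5u_1([248]+[347])+3r_1[237]\\
7&[36]+[45]&2e_8&2[368]+2[458]\\
8&[26]+[34]&e_9-5u_1e_7-4u_2e_3+3r_2e_2&[269]+[349]-5u_1([267]+[347])+4u_2[236]+3r_2[234]\\
9&[23]&-2u_1e_8-r_1e_7-2u_2e_6-r_2e_4&-2u_1[238]-r_1[237]-2u_2[236]-r_2[234]
\end{array}
\]}%
Summing the last column gives $\sigma\Gamma=2e_2\wedge\Omega$. Applying $\sigma$ to the ten terms of $\Omega$ gives
\begin{align*}
\sigma\Omega={}&-u_1\Gamma_2+r_1(3[38]-3[29]+\Gamma_4)+6u_2[37]+r_2(3[36]-3[27]-\Gamma_7)\\
&-v_2(6[37]+\Gamma_5+2\Gamma_6)-v_3(6[34]-2\Gamma_8)-u_1^2(12[37]+7\Gamma_6)\\
&+6u_1r_1[27]-u_1u_2(12[34]-7\Gamma_8)+u_1r_2(6[24]-3\Gamma_9)+3u_2r_1\Gamma_9.
\end{align*}
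By \eqref{eq_DOmega}, this has the form $3D\Omega+\sum a_i\Gamma_i$ with $a_i\in\Q[S]$. Put $\xi e_1=-2e_2$ and $\xi e_i=\sigma e_i-a_ie_1$ for $i\geq2$. Then $\xi$ has zero diagonal, and
\[ \xi\gamma=\Big(\sigma\Gamma-e_1\wedge\sum a_i\Gamma_i\Big)+\big(-2e_2\wedge\Omega+e_1\wedge\sigma\Omega\big)=3e_1\wedge D\Omega.\qedhere \]
\end{proof}

\subsection{Transversality}

Give $e_1,\dots,e_9$ the degrees $(n_i)=(0,1,2,2,3,3,4,5,6)$. Then $e=\gamma(0)=\Gamma+[159]+[169]+[178]$ is homogeneous of degree 9. Let $\Gm$ act on $u_1,r_1,u_2,v_2,r_2,v_3$ with weights $2,3,4,4,5,6$. Then
\begin{equation}\label{eq_homog}
\gamma(t\cdot s)=t^9\diag(t^{-n_i})\gamma(s),\qquad\text{and}\qquad\textstyle\sum n_i=26.
\end{equation}

\begin{lemma}\label{lem_transverse}
The map $G\times S\to V$, $(g,s)\mapsto g\gamma(s)$, is a submersion at $(1,0)$.
\end{lemma}
\begin{proof}
Suppose that $\eta\in\fsl_9$ preserves degrees and kills $e$. The coefficients of $[249]$, $[258]$, $[357]$, $[467]$ in $\eta e$ show that $\eta$ is diagonal. The eight weights of $e$ are linearly independent, so $\eta$ is a multiple of $\diag(n_i-3)$. This matrix has non-zero trace, so $\eta=0$.

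By duality, $[e,\fh(2)]$ contains the degree-0 part of $\fg$. In particular it contains $h=2\diag(3n_i-26/3)$, which satisfies $[h,e]=2e$. So $e$ and $h$ belong to an $\fsl_2$-triple. Consequently $\ad e$, from the degree-$j$ part of $\fg$ to the degree-$(9+j)$ part of $V$, is surjective for $j\geq0$ and injective for $j<0$. For $j=-1$ both spaces have dimension 11. Thus $\fg e$ contains all trivectors of degree at least 8.

The monomials of degree at most 7 not involving $e_1$ are $[23i]$ for $4\leq i\leq7$ and $[245]$, $[246]$, $[247]$, $[256]$, $[345]$, $[346]$. They lie in the span of the vectors $e_i\wedge\Gamma_j$ with $i\ne j$ and $j\in\{5,7,8,9\}$. So they lie in $\fg e$ modulo multiples of $e_1$.

It remains to obtain $e_1\wedge\omega$ for all $\omega\in\wedge^2\langle e_2,\dots,e_9\rangle$ of degree at most 7. We obtain $\omega=\Gamma_j$ from $E_{1j}e$, and the partial derivatives of $\Omega$ from $S$. We also obtain $\eta([59]+[69]+[78])$ for each $\eta$ in the following table, since these $\eta$ kill $\Gamma$ and $e_1$.
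\[
\begin{array}{c|l|l|l|l}
\text{degree}&\Gamma_j&\text{from }S&\eta&\eta([59]+[69]+[78])\\ \hline
7&\Gamma_3,\ \Gamma_4&[38]-[29]&E_{47}+E_{68},\ \ E_{26}+E_{79}&[48]-[67],\ \ [29]+[57]+[67]\\
6&\Gamma_5,\ \Gamma_6&[37]&E_{38}+E_{69}&[56]-[37]\\
5&\Gamma_7&[36],\ [27]&E_{39},\ \ E_{49}-E_{28}&-[35]-[36],\ \ [27]-[45]-[46]\\
4&\Gamma_8&[34]&E_{29}&-[25]-[26]\\
3&\Gamma_9&[24]&&
\end{array}
\]
The bivectors in each row form a basis in that degree.
\end{proof}

\subsection{Proof of Theorem \ref{thm_rational}}

Let $c$ be an invariant of degree $i$. By Lemma \ref{lem_lax}, $D$ kills $c\circ\gamma$. Let $f$ be a complex quintic with $\disc f\ne0$. The polar divisor of $c\circ\gamma$ on $J_f$ is a multiple of $\Theta$ and is invariant under the flow of $D$. A curve of genus 2 has no non-zero vector field, so this divisor is zero, and $c\circ\gamma$ is constant on $S_f$.

Thus $c\circ\gamma$ is a rational function of the coefficients of $uv+r^2$. It is a polynomial in them, because the locus $r=0$ is finite and surjective over the space of quintics. By \eqref{eq_homog} it has weight $9i-26i/3=i/3$, while these coefficients have weights $4,6,8,10$. So $\pi\circ\gamma$ factors through a map from the space of quintics to $B$, which is equivariant for the weights $4,6,8,10$ on both sides. It is dominant by Lemma \ref{lem_transverse}, hence an isomorphism by Lemma \ref{lem_graded}. This proves part 1.

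Let $B^\circ\subset B$ be the locus where $\Delta\cdot\disc\neq0$, let $S^\circ$ be its preimage in $S$, and let $K=\Q(B)$. There are two torsors over $S^\circ$: the $A$-torsor $Y=\{(g,s)\mid g\kappa(uv+r^2)=\gamma(s)\}$, and the $J[3]$-torsor $Y_3$ given by multiplication by 3 on $J$. Since $\Theta^2=2$, the class of $\Theta$ in $H^2(J_{\overline K},\mu_3)$ is non-zero. The Gysin sequence therefore gives
\[ H^1(S_{\overline K},A)=H^1(J_{\overline K},A)=\Hom(J[3]_{\overline K},A_{\overline K}), \]
where $S_K=J_K-\Theta$ is the generic fibre of $S\to B$. So there is a unique homomorphism $\psi:J[3]\to A$ over $K$ such that the class $Y-\psi_*Y_3$ on $S_K$ comes from $H^1(K,A)$.

Such a class is fixed by the involution $r\mapsto-r$. But this involution negates $Y_3$. It also negates $Y$, by \eqref{eq_minus} and the case $t=-1$ of \eqref{eq_homog}. As $A$ has odd order, we get $Y\cong\psi_*Y_3$. By normality, $\psi$ extends over $B^\circ$ and this isomorphism extends over $S^\circ$.

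We claim that $\psi\neq0$. Suppose otherwise, so that $Y$ is trivial, and work over $\C$. The image of the smooth locus of $G\times S\to V$ is open and $G$-stable. It contains $e$, which lies in $V^{\geq0}$. By Lemma \ref{lem_lambda}, it contains a point $w_0\in\fc'+\C[789]$. Choose an analytic section of $G\times S\to V$ near $w_0$ and combine it with a section of $Y$. This gives a continuous function $g(w)\in G(\C)$ with $g(w)\kappa(\pi(w))=w$, defined for all $w$ near $w_0$ with $\pi(w)\in B^\circ$.

The space $\fc'+\langle[123],[456],[789]\rangle$ contains $\fc$, so it contains such points $w$ arbitrarily close to $w_0$. Fix one, and put $\mu(t)=\diag(t,t,t,t^{-1},t^{-1},t^{-1},1,1,1)$. Since $\mu$ fixes $w_0$, the point $\mu(t)w$ stays near $w_0$ for $|t|=1$. The function $g(\mu(t)w)^{-1}\mu(t)g(w)$ on the unit circle is continuous with values in the finite group $A_{\pi(w)}$, so it is identically 1. If $\zeta$ is a primitive cube root of unity, then $\mu(\zeta)w=w$, and so $\mu(\zeta)=1$ in $G$. This is false, as $\mu(\zeta)$ is not scalar. The claim follows.

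Since $J[3]$ is irreducible and both groups have order 81, $\psi$ is an isomorphism. Hence $A$ is ramified along the irreducible divisor $\disc=0$, and so $\disc$ divides $\Delta$. Both have degree 120, so they are proportional and $B^\circ=B^\rs$. This proves the theorem. From now on we scale $\Delta$ so that $\Delta=\disc$. \qed

\section{Constructing integral orbit representatives}\label{sec_integral}

\begin{theorem}\label{thm_integral}
For each prime $p$ there is an integer $b_p\geq0$, equal to $0$ if $p>50$, with the following property. If $f\in B(\Z_p)$ and $\disc f\ne0$, then every soluble orbit in $V_f(\Q_p)$ meets $p^{-b_p}V(\Z_p)$.
\end{theorem}

\subsection{The case of large primes}

Let $p>50$ and $P\in J_f(\Q_p)$. By Theorem \ref{thm_rational}, it is enough to show that $P+3J_f(\Q_p)$ meets $S_f(\Z_p)$.

Let $\mathscr C$ be the model $y^2=z^6f(x/z)$ of $C_f$, a double cover of $\mathbb P^1_{\Z_p}$. It is normal, and smooth along $\infty$. Its special fibre is geometrically integral and Gorenstein of arithmetic genus 2. Extend the degree-1 line bundle of class $P+\infty$ to a reflexive sheaf $\sF$ on $\mathscr C$. Then $\sF$ is invertible on the smooth locus, and $\overline\sF$ is torsion-free of rank 1 with $\chi(\overline\sF)=0$.

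A torsion-free sheaf of rank 1 with $\chi>1$ has no non-zero map to the dualizing sheaf, so its $H^1$ vanishes. Hence $\overline\sF(3\infty)$ has a 3-dimensional space of sections, with no base point on the smooth locus. A non-zero section has cokernel of length 4. So these sections define a base-point-free net of degree $d\leq4$ on the normalization, which has genus $g\leq2$. As $p>d$, the Wronskian of this net is non-zero \cite[\S1]{SV}, and it has $3d+3(2g-2)\leq18$ zeros.

The normalization has at least $p+1-4\sqrt p>22$ rational points, of which at most 4 lie over singular points. So there is a smooth $\F_p$-point at which no non-zero section vanishes to order 3. Lift it to $Q\in\mathscr C(\Z_p)$ and replace $P$ by $P-3[Q-\infty]$. We may now assume that $H^0(\overline\sF)=H^1(\overline\sF)=0$.

For $n\geq1$, the module $H^0(\sF(n\infty))$ is then free of rank $n$ and surjects onto $\sF(n\infty)|_\infty$. Let $m_1,m_2$ lift generators for $n=1,2$. Since $x$ and $y$ have poles of orders 2 and 5 along $\infty$, the sections $m_1,m_2$ form a $\Z_p[x]$-basis of $H^0(\mathscr C-\infty,\sF)$, and
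\[ ym_1=um_2-rm_1, \]
where $u$ is quadratic with unit leading coefficient and $\deg r\leq2$. After scaling $m_2$ and adding to it a multiple of $m_1$, we can assume that $u$ is monic and $\deg r\leq1$. The matrix of $y$ is not scalar and has square $f$. So it has trace zero, and $ym_2=vm_1+rm_2$ with $uv+r^2=f$. Thus $(u,v,r)\in S_f(\Z_p)$. On $C_f$, the section $m_1$ of $\sF(\infty)$ has divisor $\{u=0,\ y=r\}$, so this triple represents $P$.

\subsection{The case of small primes}

Here solubility plays no role. Let $\|\cdot\|$ be the sup norm on $V(\Q_p)$. It attains a minimum on every orbit with non-zero invariants. If no $b_p$ exists, there are vectors $w_j$, each of minimal norm in its orbit, with $\pi(w_j)$ bounded and $\|w_j\|\to\infty$. Scale them to have norm 1; they remain minimal. A subsequence converges to some $w$ with $\pi(w)=0$. By Proposition \ref{prop_classical}(5), $\|gw\|<1$ for some $g\in G(\Q_p)$. Then $\|gw_j\|<1$ for some $j$, a contradiction. This completes the proof of Theorem \ref{thm_integral}. \qed

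\subsection{Complements}

We next prove the local facts needed for the sieve. For a positive integer $N$, put $L=N^{-1}V(\Z)$ and $L_p=L\otimes\Z_p$. For $w\in V^\rs(\Q_p)$, put
\[ m_p(w)=|\{g\in G(\Z_p)\backslash G(\Q_p)\mid gw\in L_p\}|. \]
The action map $G\times V^\rs\to V^\rs\times_BV^\rs$ is finite, hence proper, so $m_p$ is finite and locally constant. Solubility is also locally constant: it asks for a $\Q_p$-point on the $J_{\pi(w)}$-torsor induced by $\cl(w)$, and these torsors form a smooth proper family over $V^\rs$. Finally, $J_f(\Q_p)$ has a subgroup of finite index isomorphic to $\Z_p^2$, so
\begin{equation}\label{eq_local}
|J_f(\Q_p)/3J_f(\Q_p)|=|9|_p^{-1}\,|A_f(\Q_p)|.
\end{equation}

\begin{proposition}\label{prop_local}
We can choose $N$, divisible by every $p^{b_p}$, and a $G(\Z)$-stable closed subscheme $Z\subset V_\Z$ of codimension at least $2$, with the following properties. We have $V^{\geq0}\subset Z$, the $c_i$ have coefficients in $\Z[1/N]$, and $\Delta$ vanishes on $Z_{\Z[1/N]}$. If $p\nmid N$ and $w\in V(\Z_p)$ satisfies $\overline w\notin Z$, then:
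\begin{enumerate}
\item If $p^2\nmid\Delta(w)$, then $w$ is soluble and $m_p(w)=1$.
\item If $p^2\mid\Delta(w)$, then $d\Delta(\overline w)\neq0$. After replacing $w$ by a $G(\Z)$-translate, the vector $w^\sharp=\lambda(p)^{-1}w$ lies in $V(\Z_p)$ and reduces to a $\lambda$-general element of $V^{\geq0}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin over $\Q$. The hypersurface $\mathscr D=\{\Delta=0\}\subset V$ is geometrically integral, because $\disc$ is geometrically irreducible and $G$ is connected and semisimple. Any vector in $V^{\leq0}$ or $V^{\geq0}$ has a limit fixed by $\lambda$, so it lies in $\mathscr D$. Consider the following four subsets of $\mathscr D$.
\begin{itemize}
\item The singular locus $Z_1$ of $\mathscr D$.
\item The set $Z_2=\pi^{-1}(B_1)$. Here $B_1$ is a proper closed subset of $\{\disc=0\}$, outside which both this divisor and the map to it from $\mathscr D-Z_1$ are smooth. Then $\pi$ is smooth outside $Z_1\cup Z_2$.
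\item The set $Z_3$ of points of $\mathscr D$ not conjugate to a $\lambda$-general element $z$ of $V^{\leq0}$. For such $z$ we have $\fg^1z=V^1$, so the conjugates of these elements form a set of dimension 83, which is dense in $\mathscr D$. (Compare the description of $\mathscr D$ in \cite[\S2.3]{RS}.)
\item The set $Z_4=G\cdot V^{\geq0}$, which has dimension at most $18+64=82$.
\end{itemize}
Each has codimension at least 2 in $V$. Let $Z$ be the closure of their union in $V_\Z$. Take $N$ divisible by all primes below 50 and by all $p^{b_p}$. Enlarge it so that the following hold over $\Z[1/N]$: the map $\pi$ is defined, has geometrically integral fibres of dimension 80, and is smooth outside $Z_1\cup Z_2$; the locus $Z_1=\{\Delta=d\Delta=0\}$ is a finite union of smooth $\Z[1/N]$-schemes; and every geometric point of $\mathscr D-Z$ is conjugate to a $\lambda$-general element of $V^{\leq0}$.

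(1) Let $f=\pi(w)$. Every point of $Z_1(\F_p)$ lifts to $Z_1(\Z_p)$, so by Taylor's formula $p^2\mid\Delta(w')$ whenever $\overline{w'}\in Z_1$. Hence $\pi$ is smooth at the reduction of every point of $V_f(\Z_p)$. By \eqref{eq_fibre} and the Lang--Weil estimate,
\[ \frac{|\nu|_p\vol G(\Z_p)}{|A_f(\Q_p)|}\sum_{w'\in G(\Q_p)\backslash V_f(\Q_p)}m_p(w')=\vol V_f(\Z_p)\leq\frac{|V_f(\F_p)|}{p^{80}}=1+O(p^{-1/2}), \]
uniformly in $f$. By \eqref{eq_local} there are $|A_f(\Q_p)|$ soluble orbits, and each has $m_p\geq1$ by Theorem \ref{thm_integral}. If $w$ were insoluble, or had $m_p(w)\geq2$, the left side would be at least $\frac{82}{81}|\nu|_p\vol G(\Z_p)$. This tends to $82/81$ as $p\to\infty$, so it is impossible once $N$ is enlarged again.

(2) Write $\overline w=gz$ over $\overline\F_p$, with $z\in V^{\leq0}$ a $\lambda$-general element. The form $d\Delta(z)$ is non-zero, and it kills $V^{\leq0}+\fg^1z=V^{\leq1}$. So it is a multiple of $e_7^*\wedge e_8^*\wedge e_9^*$, and the line spanned by $d\Delta(\overline w)$ is an $\F_p$-point of the Grassmannian $G/P^-$. Since $G(\Z)$ acts transitively on these points, we may assume that $g\in P^-$. Then $\overline w$ is itself a $\lambda$-general element of $V^{\leq0}$.

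Write $w=w^2+w^1+w^0+w^{-1}$ in weight components. Since $\Delta(w^0+w^{-1})=0$, Taylor's formula shows that $\Delta(w)$ is congruent modulo $p^2$ to a unit times the coefficient of $[789]$. So $p^2$ divides $w^2$, and $w^\sharp=p^{-2}w^2+p^{-1}w^1+w^0+pw^{-1}$ is as claimed.
\end{proof}

We fix $N$, $L$ and $Z$ for the rest of the paper.

\section{Counting points}\label{sec_count}

Put $\Ht(w)=\Ht(\pi(w))$, and let $L^\irr$ be the set of irreducible elements of $L$. For a $G(\Z)$-invariant function $\varphi$ on $L$, define
\[ \cN(\varphi,X)=\sum_{\substack{w\in G(\Z)\backslash L^\irr\\ \Ht(w)<X^{120}}}\frac{\varphi(w)}{|Z_G(w)(\Z)|}. \]

\subsection{Counting points with a given density}

We say that a family of functions $\varphi_X$ on $L$ has \emph{density} $d$ if, for every box $\mathscr B\subset V(\R)$, we have $X^{-84}\sum_{w\in L\cap X\mathscr B}\varphi_X(w)\to d\vol(\mathscr B)$ as $X\to\infty$. Thin sets have density 0, by the quantitative form of Hilbert's irreducibility theorem \cite[Ch.~13]{Ser}. This applies to $L-L^\irr$, whose points either have $\Delta=0$ or lift to the irreducible degree-81 cover $G\times B^\rs$. It also applies to the set of $w$ with $Z_G(w)(\Q)\neq1$. Indeed, the pullback of $J[3]-\{0\}$ to $V^\rs$ has no section, since it has none along $\kappa$.

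\begin{theorem}\label{thm_count}
If the $G(\Z)$-invariant functions $\varphi_X:L\to[0,1]$ have density $d$, then
\[ \lim_{X\to\infty}X^{-84}\cN(\varphi_X,X)=\tfrac{16}{9}\,|\nu|\,\vol(G(\Z)\backslash G(\R))\cdot d. \]
\end{theorem}

The main work is to control the cusp. Let $\Phi_G$ and $\Phi_V$ be the sets of non-zero weights of $T$ in $\fg$ and $V$. For $\tau\in\ft_\R$, put
\[ R_G(\tau)=\sum_{\beta\in\Phi_G}\beta(\tau)_+,\qquad R_V(\tau)=\sum_{\alpha\in\Phi_V}(\alpha(\tau)-1)_+. \]
Note that $R_G$ is a norm on $\ft_\R$. In this subsection, subscripts denote sums of eigenspaces of $\ad\tau$. For example, $V_{\leq1}$ is spanned by the monomials whose weights satisfy $\alpha(\tau)\leq1$. All these subspaces are defined over $\Q$.

\begin{theorem}\label{thm_cusp}
There is an $\epsilon>0$ such that $R_V(\tau)\leq(1-\epsilon)R_G(\tau)$ for every $\tau$ for which $V_{\leq1}(\Q)$ contains an irreducible vector.
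\end{theorem}

We first prove the inequality without $\epsilon$, and then examine the case of equality.

\begin{lemma}\label{lem_weak}
Let $w\in V_{\leq1}(\C)$ with $\Delta(w)\neq0$. Then $\ad w:\fg/\fg_{\leq j}\to V/V_{\leq j+1}$ is surjective for every real $j\geq0$. Consequently $R_V(\tau)\leq R_G(\tau)$.
\end{lemma}
\begin{proof}
The dual of the cokernel consists of the elements of $\fh(2)_{<-j-1}$ that commute with $w$. These are nilpotent, as they lie in $\fh_{<0}$. They are semisimple, as $w$ is regular semisimple. So they are zero. It follows that
\[ R_V(\tau)=\int_0^\infty\dim(V/V_{\leq j+1})\,dj\leq\int_0^\infty\dim(\fg/\fg_{\leq j})\,dj=R_G(\tau).\qedhere \]
\end{proof}

\begin{lemma}\label{lem_equality}
If $\tau\neq0$ and $R_V(\tau)=R_G(\tau)$, then $V_{\leq1}(\Q)$ contains no irreducible vector.
\end{lemma}
\begin{proof}
Put $W=V_{\leq1}$, and let $P$ be the proper parabolic subgroup with Lie algebra $\fp=\fg_{\leq0}$. We may assume that $W$ meets $V^\rs$. We claim that
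\begin{equation}\label{eq_claim}
P(\C)\text{ acts simply transitively on }(W\cap V_f)(\C)\text{ for every }f\in B^\rs(\C).
\end{equation}
This implies the lemma. Indeed, let $w\in W(\Q)$ with $\Delta(w)\neq0$. The invariants have even degree, so there is a unique $g\in P(\C)$ with $gw=-w$. By uniqueness $g$ is rational. Then \eqref{eq_minus} gives $\cl(w)=-\cl(w)$, so $\cl(w)=0$.

To prove \eqref{eq_claim} we work over $\C$, and first find a Kostant section inside $W$. Equality in Lemma \ref{lem_weak} forces $\dim\fg_j=\dim V_{j+1}$ for all $j>0$. So for $w\in W$ the map
\[ \ad w:\fg/\fp\to V/W \]
is block triangular with square diagonal blocks, and its determinant depends only on the component $w_1\in V_1$ of $w$. The proper morphism $m:G\times^PW\to V$ is \'etale at $[1,w]$ exactly when this determinant is non-zero. By Lemma \ref{lem_weak}, this holds whenever $\Delta(w)\ne0$. Hence $m$ is finite \'etale over $V^\rs$, and it is also \'etale at $[1,w_1]$ for such $w$.

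Now $w_1$ is nilpotent, \'etale maps are open, and $G\cdot E$ is dense in $\pi^{-1}(0)$. So $m$ is \'etale at some point over $E$. As \eqref{eq_claim} is unaffected by conjugating the pair $(P,W)$, we may assume that $E\in W$ and that $\ad E:\fg/\fp\to V/W$ is bijective. Since $[d\check\rho(1),E]=E\in W$, injectivity shows that $\check\rho$ takes values in $P$. So $W$ is $\check\rho$-stable. Surjectivity then shows that $W$ contains a $\check\rho$-stable complement to $[\fg,E]$. By Lemma \ref{lem_kostant}, $\pi$ has a section $\kappa':B\to W$. Its stabilizer over $B^\rs$ is canonically isomorphic to $A\cong J[3]$, because stabilizers are commutative.

Pulling $m$ back along $\kappa'$ gives a finite \'etale cover $\mathscr Y\to B^\rs$, with an action of $A$ and a section $[1,\kappa']$. The $A$-orbit of this section is open and closed in $\mathscr Y$. It is all of $\mathscr Y$, because $(G\times\mathscr Y)/A=m^{-1}(V^\rs)$ is connected. This says that $P$ acts transitively on each $W\cap V_f$. The stabilizer $A\cap P$ of the section is a finite \'etale subgroup scheme of $A$. It is a proper subgroup by Lemma \ref{lem_stab}, so it is trivial by the irreducibility of $J[3]$. This proves \eqref{eq_claim}.
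\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cusp}]
The set of $\tau$ in question is a finite union of polyhedra $\{\tau\mid\alpha(\tau)\leq1\text{ for all }\alpha\in M\}$, where $M\subset\Phi_V$ is the support of an irreducible vector $w$. Each of these is compact. Otherwise some $\tau'\neq0$ has $\alpha(\tau')\leq0$ for all $\alpha\in M$; then $\lim_{t\to\infty}\exp(t\tau')w$ exists and is killed by $\tau'$, which forces $\Delta(w)=0$. On this compact set, $R_V$ vanishes near 0, and $R_V/R_G$ is continuous and less than 1 away from 0, by the two lemmas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_count}]
We use Bhargava's averaging method, as in \cite{BS}. For $f\in B^\rs(\R)$, the set $V_f(\R)$ is a single orbit, and $|A_f(\R)|=|J_f[3](\R)|=9$. Choose a continuous, compactly supported function $\chi\geq0$ on $G(\R)$ with integral 1. Put
\[ F(w)=\tfrac19\sum_{g\in G(\R),\ g\kappa(\pi(w))=w}\chi(g) \]
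if $\Delta(w)\neq0$ and $\Ht(w)<1$, and put $F(w)=0$ otherwise. Then $F$ is bounded, compactly supported and continuous almost everywhere. We have $\int_{V(\R)}F=\frac{16}9|\nu|$, and $\int_{G(\R)}F(g^{-1}w)\,dg=1$ if $\Delta(w)\neq0$ and $\Ht(w)<1$. Unfolding gives
\[ X^{-84}\cN(\varphi_X,X)=\int_{G(\Z)\backslash G(\R)}X^{-84}\sum_{w\in L^\irr}\varphi_X(w)F(X^{-1}g^{-1}w)\,dg. \]
For fixed $g$ the integrand tends to $d\int F$, since $L-L^\irr$ has density 0. By dominated convergence, it is enough to bound the integrand by an integrable function independent of $X$.

Cover $G(\Z)\backslash G(\R)$ by a Siegel set, with Iwasawa coordinates $g=n\exp(-\tau)k$. On this set $n$, $k$ and $\exp(\tau)g$ are bounded, and $dg\ll e^{-R_G(\tau)}\,dn\,d\tau\,dk$. So if $w\in L$ contributes to the sum, then the coordinate of $Nw$ of weight $\alpha$ is an integer of absolute value at most $e^{\ell-\alpha(\tau)}$, where $\ell=\log X+O(1)>0$. This coordinate vanishes if $\alpha(\tau/\ell)>1$. Hence either the sum is empty, or Theorem \ref{thm_cusp} applies to $\tau/\ell$. In the second case, since $\sum_{\alpha\in\Phi_V}\alpha=0$, the number of terms is
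\[ \ll\prod_{\alpha\in\Phi_V}e^{(\ell-\alpha(\tau))_+}=e^{84\ell+\ell R_V(\tau/\ell)}\ll X^{84}e^{(1-\epsilon)R_G(\tau)}. \]
As $e^{-\epsilon R_G(\tau)}$ is integrable on $\ft_\R$, the theorem follows.
\end{proof}

\subsection{Counting points with infinitely many congruence conditions}

For $M\geq N$, let $\beta_M$ be the indicator function of the set of $w\in L$ such that, for some prime $p>M$, either $\overline w\in Z(\F_p)$ or $p^2\mid\Delta(w)$.

\begin{proposition}\label{prop_tail}
We have $\lim_{M\to\infty}\limsup_{X\to\infty}X^{-84}\cN(\beta_M,X)=0$.
\end{proposition}
\begin{proof}
It is enough to show that $\cN(\beta_M,X)=o(X^{84})$ whenever $M=M(X)\to\infty$. There are three kinds of $w$ to consider.

First, suppose that $\overline w\in Z(\F_p)$ for some $p>M$. Ekedahl's sieve (\cite{Eke}; see \cite[Theorem 3.3]{Bha}) says that, for a subscheme of codimension at least 2, the number of such lattice points in $X\mathscr B$ is $O(X^{84}/M+X^{83})$. So these $w$ have density 0, and they contribute $o(X^{84})$ by Theorem \ref{thm_count}.

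Second, suppose that $p^2\mid\Delta(w)$ and $\overline w\notin Z$ for some $p$ with $M<p\leq X^{1/2}$. Since $d\Delta(\overline w)\neq0$, the vector $w$ lies in one of $O(p^{166})$ classes modulo $p^2$. The number of such $w$ in $X\mathscr B$ is $\ll\sum_{p>M}X^{84}/p^2$. Again the density is 0.

Third, suppose that the same holds for some $p>\max(M,X^{1/2})$. Then Proposition \ref{prop_local}(2) gives a vector $w^\sharp\in L^\irr$ of the first kind, with the same invariants as $w$. Stabilizers have order at most 81, so it suffices to show that a given orbit $G(\Z)z$ arises as $G(\Z)w^\sharp$ from only $O(1)$ orbits $G(\Z)w$. There are $O(1)$ choices of $p$, because $0<|\Delta(z)|\ll X^{120}$. Fix $p$, and write $w^\sharp=hz$ with $h\in G(\Z)$. Then $[h^{-1},w^\sharp]$ reduces to a point over $\overline z$ of the morphism
\[ G\times^{P^+}V^{\geq0}\to V. \]
The differential at this point is injective, because the reduction of $w^\sharp$ is $\lambda$-general. So the point is isolated in its fibre. The number of isolated points in a fibre is bounded independently of $p$ and $z$, as the morphism is of finite type over $\Z$. Finally, suppose that $(w_1,h_1)$ and $(w_2,h_2)$ give the same point. Then $h_2h_1^{-1}$ reduces into $P^+(\F_p)$. So $\lambda(p)h_2h_1^{-1}\lambda(p)^{-1}$ lies in $G(\Z)$, and it carries $w_1$ to $w_2$.
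\end{proof}

\section{The main theorem}\label{sec_main}

Call $f\in B(\Z_p)$ \emph{minimal} if $p^{i/3}\nmid c_i$ for some $i$. For each prime $p$, let $\Sigma_p$ be a non-empty compact open set of minimal elements of $B(\Z_p)$. Assume that for all but finitely many $p$ it contains every minimal element. Let $\sE_\Sigma$ be the set of $f\in\sE_{\min}$ that lie in every $\Sigma_p$.

\begin{theorem}\label{thm_main}
When $\sE_\Sigma$ is ordered by height, the average of $|\Sel_3(J_f)|$ is $4$.
\end{theorem}
\begin{proof}
The number of non-zero $f\in B(\Z)$ of height less than $X^{120}$ that are not minimal at $p$ is $O(X^{84}/p^{28})$. Therefore
\begin{equation}\label{eq_curves}
|\{f\in\sE_\Sigma\mid\Ht(f)<X^{120}\}|\sim16X^{84}\prod_p\vol(\Sigma_p).
\end{equation}

Define $\varphi_p:L_p\to[0,1]$ by $\varphi_p(w)=1/m_p(w)$ if $\Delta(w)\neq0$, $\pi(w)\in\Sigma_p$ and $w$ is soluble, and by $\varphi_p(w)=0$ otherwise. This function is locally constant outside the closed null set $\Delta=0$. By \eqref{eq_fibre}, \eqref{eq_local}, Corollary \ref{cor_selmer} and Theorem \ref{thm_integral},
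\begin{equation}\label{eq_mass}
\int_{L_p}\varphi_p=|\nu/9|_p\,\vol(G(\Z_p))\,\vol(\Sigma_p).
\end{equation}

For $w\in L^\irr$, put $\varphi(w)=|Z_G(w)(\Q)|\prod_p\varphi_p(w)$. The split group $G$ has class number 1, that is, $G(\mathbb A^\infty)=G(\widehat\Z)G(\Q)$. So by Theorem \ref{thm_integral}, every locally soluble rational orbit with integral invariants meets $L$. For $w$ in such an orbit, the same fact gives
\[ \prod_pm_p(w)=|\{g\in G(\Z)\backslash G(\Q)\mid gw\in L\}|=\sum_{w'\in G(\Z)\backslash(G(\Q)w\cap L)}\frac{|Z_G(w')(\Q)|}{|Z_G(w')(\Z)|}. \]
Thus each irreducible, locally soluble rational orbit over $\sE_\Sigma$ is counted by $\varphi$ with total weight 1. By Corollary \ref{cor_selmer},
\[ \sum_{f\in\sE_\Sigma,\ \Ht(f)<X^{120}}(|\Sel_3(J_f)|-1)=\cN(\varphi,X). \]

For $M\geq N$, the function $\prod_{p\leq M}\varphi_p$ has density $\prod_{p\leq M}\int\varphi_p$. If $p^2\nmid\disc f$, then $f$ is minimal at $p$. So for large $M$, Proposition \ref{prop_local}(1) shows that $\prod_{p\leq M}\varphi_p$ agrees with $\varphi$ outside the support of $\beta_M$ and the density-zero set where $Z_G(w)(\Q)\neq1$. Both functions are bounded by 81. Applying Theorem \ref{thm_count}, and then letting $M\to\infty$ with the help of Proposition \ref{prop_tail} and \eqref{eq_mass}, we obtain
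\[ \lim_{X\to\infty}X^{-84}\cN(\varphi,X)=16\Big(|\nu/9|\prod_p|\nu/9|_p\Big)\Big(\vol(G(\Z)\backslash G(\R))\prod_p\vol G(\Z_p)\Big)\prod_p\vol(\Sigma_p). \]
The first bracket is 1, by the product formula. The second is the Tamagawa number of $\SL_9/\mu_3$, which is 3 \cite{Ono}. Comparing with \eqref{eq_curves}, we see that $|\Sel_3(J_f)|-1$ has average 3.
\end{proof}

\end{document}
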